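\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\MK}{\mathcal{M}^{\mathrm{KSBA}}_n(\epsilon_1,\epsilon_2)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
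\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title[Conic bundles and stable limits]{Conic bundles and stable limits of surfaces fibered in log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inchiostro, Svaldi and Zhao described the boundary of the KSBA moduli space of ruled surfaces fibered in log Calabi--Yau pairs. We give a short proof of their theorem, with explicit bounds on the coefficients. Each stable limit is constructed directly, as the coarse space of a conic bundle over a twisted curve. The construction uses invariants of binary forms and weighted pointed curves. It requires neither a moduli space of quasimaps nor a minimal model program on a threefold.
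\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of KSBA-stable pairs \cite{Kol23} produces compact moduli spaces of surface pairs, but it does not say which surfaces lie on the boundary. Inchiostro, Svaldi and Zhao \cite{ISZ25} answered this question for ruled surfaces fibered in log Calabi--Yau pairs. This paper gives a more elementary proof of their result: we write down the limit, and then check that it is stable.

\medskip
Fix $n\ge 2$. Let $\pi\colon X\to C$ be a $\bP^1$-bundle over a smooth projective curve, $D$ an effective divisor of degree $2n$ on the fibers, $\Delta$ an effective integral divisor on $C$, and $F=\pi^*\Delta$. We assume that:
\begin{enumerate}
\item[(A1)] $D$ cuts out $2n$ distinct points on each fiber over $C\smallsetminus\Delta$;
\item[(A2)] $\big(X,(\frac1n+\epsilon_1)D+\epsilon_2F\big)$ is KSBA-stable for $0<\epsilon_1\ll\epsilon_2\ll1$.
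\end{enumerate}
In \cite{ISZ25} the divisor $\Delta$ is the discriminant of $D\to C$; we allow it to have any multiplicities. Examples come from curves on $\bP^1\times\bP^1$, and from quotients of elliptic surfaces by a fiberwise involution.

Choose an even $d$ such that the invariants of degree $d$ cut out the unstable binary forms of degree $2n$; for $n=2$ we take $d=6$. Put
\[
m=\deg\Delta,\qquad \kappa=(2n)!\,\big(1+\tfrac n2\big)(D^2),\qquad \epsilon_0=\frac{1}{nd(2m+1)},
\]
and let $\epsilon_1,\epsilon_2$ be rational numbers with
\begin{equation}\label{eq:range}
0<\epsilon_2\le\epsilon_0,\qquad 0<\epsilon_1\le\frac{\epsilon_2}{n(\kappa+n+1)}.
\end{equation}
Given an irreducible family whose geometric fibers satisfy (A1) and (A2), let $\MK$ be the closure of its image in the KSBA moduli stack. The following is \cite[Theorem 1.1]{ISZ25}, with the range of coefficients made explicit.

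\begin{theorem}\label{thm:main}
Let $\big(X_0,(\frac1n+\epsilon_1)D_0+\epsilon_2F_0\big)$ be a point of $\MK$. The ruling of the general member specializes to a morphism $X_0\to C_0$ onto a nodal curve, whose fibers are connected and of pure dimension one. Let $G$ be the normalization of a component of $C_0$. There is a smooth orbifold curve $\cG$ with coarse space $G$ such that $(X_0\times_{C_0}G)_{\rm red}$ is the coarse space of one of the following:
\begin{enumerate}
\item \textup{(Proposition \ref{prop:S1})} a projective bundle $\bP_\cG(\cV)$;
\item \textup{(Proposition \ref{prop:S2})} a weighted blow-up of $\bP_\cG(\cV)$ at points over nodes of $C_0$, with the proper transforms of the fibers through these points contracted;
\item \textup{(Proposition \ref{prop:S3})} a projective bundle $\bP_\Sigma(\cV)$ over a smooth, possibly disconnected, double cover $\Sigma\to\cG$, with a section glued to itself by the covering involution.
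\end{enumerate}
For $n=2$, the fibers of $(X_0,D_0)\to C_0$ are listed in Proposition \ref{prop:fibers}.
\end{theorem}

We have stated the three cases in the precise form of \cite[Propositions 4.3, 4.4 and 4.6]{ISZ25}, to which the original theorem refers, and normalized the component as in \cite[\S2]{IZ25}. The contraction in (2) is part of \cite[Proposition 4.4]{ISZ25}, and Remark \ref{rem:swap} shows that it cannot be omitted. We do not assume that the fibers of the general member are log canonical, and we do not need the additional hypothesis made for $n>2$ in \cite[Theorem 4.1]{ISZ25}.

\medskip
All three cases are read off from the next result. Let $R=\bC[[t]]$, with generic point $\eta$.

\begin{theorem}[Conic bundle model]\label{thm:conic}
Let $(X_\eta,D_\eta,F_\eta)\to C_\eta$ satisfy \textup{(A1)} and \textup{(A2)}. After a finite extension of $R$, it extends to a flat conic bundle
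\[
(\sX,\sD)\ \longrightarrow\ \sC\ \longrightarrow\ \Spec R
\]
over a twisted curve, whose coarse space $\big(X,(\frac1n+\epsilon_1)D+\epsilon_2F\big)\to\Spec R$ is KSBA-stable for all $\epsilon_1,\epsilon_2$ as in \eqref{eq:range}.
\end{theorem}

\subsection*{The construction}
Write $D_\eta$ locally as the zero locus of a binary form $f$. There are three steps.
\begin{enumerate}
\item For a general invariant $I$ of degree $d$, put $M=\frac1{nd}\dv I(f)$. The base curve is Hassett's stable limit of $(C_\eta,M+\epsilon_0\Delta)$.
\item Away from $\Delta$, the cross-ratios of the roots of $f$ have no indeterminacy points. There the conic bundle comes from a moduli space of weighted pointed rational curves.
\item Finitely many smooth points remain. At each of them $I(f)$ vanishes on the special fiber to order less than $nd$, and this allows us to extend the conic by a change of variables.
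\end{enumerate}
Stability then follows from one discrepancy computation and one intersection number on a ruled surface.

\subsection*{Prior and related works}
The proof in \cite{ISZ25} takes a limit in a moduli space of stable quasimaps to an enlargement of the GIT stack of binary forms. It runs an MMP for the generalized pair on the base, lifts each step to the threefold, and identifies the result by comparison with a \emph{ruled model}. The sequel \cite{IZ25} applies this to elliptic surfaces. In \cite{IZ26}, Inchiostro and Zhao construct flat limits over twisted curves for log Calabi--Yau fibrations of any dimension, using twisted stable maps, the MMP and the Chow line bundle; see also \cite{Bir22}. Those methods are far more general than ours. We do not reprove the higher-dimensional results of \cite{ISZ25}, nor its study of $(1,4)$-curves.

We borrow several ideas from \cite{ISZ25}. Construction \ref{con:smooth} is their ruled model written in coordinates, and we extend it across a smooth point as they do. They also use a boundary coefficient less than one to show that $\Sigma$ is smooth, and the induction in Proposition \ref{prop:fill} parallels the repeated blow-up in their Proposition 4.6. The difference is that we know the bound in advance, from the choice of the base curve. It can therefore be used to construct the threefold, and there is no output of an MMP to identify.

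Fibered surfaces over twisted curves go back to Abramovich and Vistoli \cite{AV00}. Proposition \ref{prop:away} is a genus zero instance of the extension principle of de Jong and Oort \cite{dJO97}. Formula \eqref{eq:cbf} is an explicit substitute for Kawamata's canonical bundle formula for $\bP^1$-fibrations \cite{Kaw97}. Measuring a model of a form by the valuations of its invariants is classical, see for instance \cite{Kol97}, and Table \ref{table} follows the pattern of Tate's algorithm \cite{Tat75}. We prove the versions that we need.

\subsection*{Outline of the paper}
Section \S\ref{sec:prelim} lists the results that we quote, and contains local computations with binary forms and conics. Section \S\ref{sec:reduction} proves Theorem \ref{thm:conic}. Section \S\ref{sec:boundary} deduces Theorem \ref{thm:main}.

\subsection*{Table of notations}
These symbols keep their meaning in Sections \S\ref{sec:reduction} and \S\ref{sec:boundary}.

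\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{.18\textwidth}|p{.72\textwidth}|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline\hline
$I$ & a general invariant of degree $d$ of binary forms of degree $2n$\\ \hline
$b(f)$ & least valuation of an invariant of degree $d$ of $f$, divided by $nd$\\ \hline
$M$ & closure of $\frac1{nd}\dv I(f)$\\ \hline
$(\sX,\sD)\to\sC$ & the conic bundle over a twisted curve over $R$\\ \hline
$(X,D)\to C$ & its coarse space\\ \hline
$\wt C$ & the cover of $C\smallsetminus\Delta$ which orders the $2n$ points\\ \hline
\end{tabular}
\end{center}

\subsection*{Conventions}
\begin{enumerate}
\item We work over $\bC$, and follow \cite{KM98,Kol23} for singularities of pairs. In discrepancy computations, negative coefficients are allowed.
\item The subscripts $\eta$ and $0$ denote the generic and special fibers over $R$. After a finite extension of $R$, we again call the uniformizer $t$.
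\item A \emph{twisted curve} is a balanced nodal Deligne--Mumford curve as in \cite{AV00}, with trivial stabilizers away from the nodes.
\end{enumerate}

\section{Binary forms and pointed conics}\label{sec:prelim}

\subsection{Results that we quote}
Besides semistable reduction for curves and standard facts such as Abhyankar's lemma and Tsen's theorem, we use the following.

\begin{enumerate}
\item[(Q1)] \cite[Chapter 2, especially 2.3]{Kol23}. Let $(X,B)$ be a family of pairs over a DVR with $K_X+B$ $\bQ$-Cartier. Then $(X_0,B_0)$ is slc if and only if $(X,B+X_0)$ is slc near $X_0$. A projective family is KSBA-stable if moreover $K_X+B$ is relatively ample. A KSBA-stable family is determined by its generic fiber.
\item[(Q2)] \cite[Theorems 2.1 and 4.1]{Has03}. A nodal curve with smooth marked points $p_i$ of rational weights $a_i\in(0,1]$ is \emph{stable} if $\sum a_ip_i$ has coefficients at most $1$ and $K+\sum a_ip_i$ is ample. If $2g-2+\sum a_i>0$, these curves have a proper moduli stack, which receives a birational reduction morphism from the stack of ordinary stable pointed curves. Over a DVR, the weighted stable model of a smooth curve is a contraction of the ordinary one \cite[proof of Proposition 3.7]{Has03}.
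\item[(Q3)] \cite{GHP88}. The cross-ratios embed $\overline M_{0,2n}$ as a closed subvariety of a product of projective lines.
\item[(Q4)] \cite[Chapter 4, \S1]{MFK94}. A binary form of degree $2n$ is \emph{semistable} if it is nonzero and has no root of multiplicity greater than $n$. For $d$ sufficiently divisible, a form is semistable if and only if some $\mathrm{SL}_2$-invariant of degree $d$ is nonzero on it.
\end{enumerate}

\subsection{Invariants and thresholds}
From now on \emph{invariant} means invariant of degree $d$. An invariant satisfies $I(f\circ g)=(\det g)^{nd}I(f)$ for $g\in\mathrm{GL}_2$. Let $\pi\colon Y\to B$ be a $\bP^1$-bundle with a divisor $D$ given locally by $f(x_0,x_1)=0$, and suppose $I(f)\ne0$. Then $\dv I(f)$ is a well-defined effective divisor on $B$. Moreover
\[
\sigma\ =\ I(f)\left(\frac{(x_0\,dx_1-x_1\,dx_0)^n}{f}\right)^{d}
\]
is unchanged by rescaling $f$ and by changing coordinates. It is thus a rational section of $\omega_{Y/B}^{\otimes nd}$, with divisor $\pi^*\dv I(f)-dD$. Hence
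\begin{equation}\label{eq:cbf}
K_{Y/B}+\tfrac1nD\ \sim_\bQ\ \pi^*M,\qquad M=\tfrac1{nd}\dv I(f).
\end{equation}
If $B$ is a projective curve, then $(K_{Y/B}^2)=0$ gives $(D^2)=4n^2\deg M\ge0$.

For a form $f$ over a DVR with valuation $v$, we set
\[
b(f)\ =\ \tfrac1{nd}\min_I\, v\big(I(f)\big).
\]
By (Q4), $b(f)=0$ exactly when the reduction of $f$ is semistable. Note that $b(f)<1$ implies $b(f)\le1-\frac1{nd}$.

\begin{lemma}\label{lem:lct}
Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $P=\bP^1_{\Bbbk[[s]]}$, with closed fiber $P_0$. Let $f$ be a form of degree $2n$ over $\Bbbk[[s]]$ which is semistable over $\Bbbk((s))$, and put $b=b(f)$.
\begin{enumerate}
\item The pair $(P,\frac1n\dv f+cP_0)$ is lc if and only if $c\le1-b$.
\item Let $0\le D\le\dv f$, and suppose that the horizontal components of $D$ have multiplicity less than $n$ in $\dv f$. Suppose that distinct roots of $f$ have order of contact at most $\rho$, measured with $v(s)=1$. Then $(P,\frac1n\dv f+\epsilon D+cP_0)$ is lc whenever
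\[
0\le\epsilon\le n^{-2}\qquad\text{and}\qquad c+\epsilon n(b+\rho)\le1-b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extracting an $e$-th root of $s$ multiplies $1-c$, $b$ and $\rho$ by $e$, and does not affect log canonicity \cite[Proposition 5.20]{KM98}. So we may assume that the roots of $f$ are sections. Blow up points where two distinct sections meet until none is left. This gives a log resolution, whose closed fiber is a reduced tree of rational curves.

A component $E$ at distance $r$ from $P_0$ has a coordinate $x'$ with $x=a(s)+s^rx'$, where $x$ is an affine coordinate on $P$. Here $r\le\rho$, and $E$ has discrepancy $r$ over $P$. This substitution has determinant $s^r$ and turns $f$ into $s^wf_E$, where $w=\ord_Ef$ and $f_E$ has nonzero reduction. Taking invariants gives
\[
b+r\ =\ \tfrac wn+b(f_E).
\]
So the coefficient of $E$ in the crepant pull-back of $\frac1n\dv f+cP_0$ is
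\[
c+\tfrac wn-r\ =\ c+b-b(f_E)\ \le\ c+b.
\]

We claim that equality holds for some $E$. The multiplicity of the reduction of $f_E$ at a point of $E$ is the number of roots specializing to that point or to the subtree attached there. If it exceeds $n$, there is such a subtree, and we move to its first component. We never move back, because fewer than $n$ roots lie behind us. So we stop at a component with $b(f_E)=0$. This proves (1).

For (2), adding $\epsilon D$ raises the coefficient of $E$ by at most $\epsilon w\le\epsilon n(b+\rho)$. The horizontal components of $D$ get coefficient at most $(n-1)(\frac1n+\frac1{n^2})<1$.
\end{proof}

\subsection{Stable conics}
A \emph{conic bundle} is a flat family of plane conics. Locally on the base it is embedded in $\bP^2$, with $\cO(1)\cong\omega^{-1}$.

Consider stable curves of genus $0$ with $2n$ points of weight $\frac1{n-1}$. A tail carries at least $n$ of the points, and a component with two nodes carries at least one. So such a curve is either $\bP^1$, or two lines with $n$ points on each; in both cases at most $n-1$ points coincide. We call these curves \emph{stable conics}. A family of stable conics is a conic bundle, and locally on the base its divisor is cut out by a ternary form of degree $n$.

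\begin{construction}[The smooth model]\label{con:smooth}
Let $\cO\supseteq\bC$ be a DVR with uniformizer $t$. Let $X$ be a conic bundle over $\cO$ whose closed fiber has rank two and whose discriminant has even valuation $2k$. After diagonalizing,
\[
X=\{Q(x,y)+ct^{2k}z^2=0\},
\]
where $c$ and $\disc Q$ are units. The \emph{smooth model} of $X$ is
\[
Y=\{Q(x,y)+cw^2=0\},\qquad w=t^kz.
\]
It is independent of the coordinates, since $x,y,w$ span the linear forms vanishing modulo $t^k$ on the singular subscheme of $X\to\Spec\cO$. The graph of the map $Y\dashrightarrow X$, $(x:y:w)\mapsto(t^kx:t^ky:w)$, is the blow-up of $Y$ along $(w,t^k)$. This is a weighted blow-up at the two points $w=t=0$. Its exceptional curves map onto the two lines of $X$, and the proper transform of the closed fiber of $Y$ is contracted to their intersection.

Suppose now that $D=\{g(x,y,z)=0\}$ makes $X$ a family of stable conics, so that $g(0,0,1)$ is a unit. The proper transform of $D$ on $Y$ has equation
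\begin{equation}\label{eq:transform}
f\ =\ t^{nk}g(x,y,z)\ =\ g(t^kx,t^ky,w)\ \equiv\ g(0,0,1)\,w^n\pmod t.
\end{equation}
Its reduction consists of two points of multiplicity $n$, so it is semistable. The sheaves $\omega_{Y/\cO}(1)$ and $\omega_{X/\cO}(1)$ are generated by the residue forms
\[
\theta_Y=\frac{x\,dy-y\,dx}{w},\qquad \theta_X=\frac{x\,dy-y\,dx}{t^{2k}z}=t^{-k}\theta_Y,
\]
and therefore
\begin{equation}\label{eq:crepant}
\theta_X^n/g\ =\ \theta_Y^n/f.
\end{equation}
\end{construction}

\section{Stable reduction via conic bundles}\label{sec:reduction}

In this section we prove Theorem \ref{thm:conic}. We first construct the base curve, then the conic bundle, and finally we check stability.

\begin{setup}
Let $\pi\colon(X_\eta,D_\eta)\to C_\eta$ and $\Delta_\eta$ be as in Theorem \ref{thm:conic}, and write $f$ for a local equation of $D_\eta$. We replace $R$ by finite extensions freely. In particular, we assume that $\pi$ has a section and that the points of $\Delta_\eta$ are rational.
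\end{setup}

\subsection{The base curve}

\begin{prop}\label{prop:base}
There are an invariant $I$ with $I(f)\neq0$ and a family of nodal curves $C\to\Spec R$ extending $C_\eta$ with the following properties. Here $\Delta$ and $M$ are the closures of $\Delta_\eta$ and $\frac1{nd}\dv I(f)$, and $G$ is any component of $C_0$.
\begin{enumerate}
\item $\Delta$ and $M$ lie in the smooth locus, and $\mult_pM_0<1$ for every $p\in\Delta_0$.
\item $(K_C+M+\epsilon_2\Delta)\cdot G\ge\epsilon_2$ for $0<\epsilon_2\le\epsilon_0$.
\item If $f$ has coefficients in $\cO_{C,G}$ and semistable reduction, then $I(f)$ is a unit of $\cO_{C,G}$.
\end{enumerate}
\end{prop}

\begin{proof}
A basis of the invariants defines a morphism $\phi=(I_0(f):\dots:I_r(f))\colon C_\eta\to\bP^r$. By semistable reduction, there is a nodal model $C'$ on which $\phi$ extends, and on which the points of $\Delta_\eta$ extend to disjoint sections in the smooth locus. Let $I$ correspond to a general hyperplane of $\bP^r_\bC$. Its preimage on $C'_0$ is a reduced finite set of smooth unmarked points. So its preimage $H$ on $C'$ is a disjoint union of sections, and
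\[
M_\eta\ =\ \tfrac1{nd}H_\eta+\sum_{p\in\Delta_\eta}b_p\,p,
\]
where $b_p$ is $b(f)$ computed at $p$. By (A2) and Lemma \ref{lem:lct}(1) we have $b_p<1$, hence $b_p\le1-\frac1{nd}$. As $\epsilon_0m<\frac1{nd}$, the coefficients of $M_\eta+\epsilon_0\Delta_\eta$ are at most $1$.

Letting the coefficients in (A2) tend to zero and using \eqref{eq:cbf}, we get $\deg(K_{C_\eta}+M_\eta)\ge0$. If this degree and $\Delta_\eta$ were both zero, then $D_\eta$ would be ample and \'etale over $C_\eta$. This is impossible, since then
\[
0=(K_{X_\eta/C_\eta}+D_\eta)\cdot D_\eta=\big(\pi^*M_\eta+\tfrac{n-1}nD_\eta\big)\cdot D_\eta>0.
\]
So $(C_\eta,M_\eta+\epsilon_0\Delta_\eta)$ is a weighted stable curve. Let $C'\to C$ be the contraction to its stable model, given by (Q2).

Property (1) is part of stability. For (2), the number $(K_C+M)\cdot G$ lies in $\frac1{nd}\bZ$ and exceeds $-\epsilon_0\Delta\cdot G>-\frac1{nd}$. So either it is at least $\frac1{nd}$, or it is zero and $\Delta\cdot G\ge1$. For (3), $G$ comes from a component of $C'_0$, which is not contained in $H$. Hence $I(f)$ has the least valuation along $G$ among all invariants of $f$, and this least valuation is zero by (Q4).
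\end{proof}

Further extensions of $R$ do not affect this construction.

\subsection{The family away from the discriminant}

\begin{prop}\label{prop:away}
There is a twisted curve $\sC$ with coarse space $C$ such that $(X_\eta,D_\eta)$ extends to a conic bundle with a Cartier divisor over $\sC\smallsetminus\Delta_0$, whose fibers over $\sC\smallsetminus\Delta$ are stable conics.
\end{prop}

\begin{proof}
By (A1), the orderings of the $2n$ points form an $S_{2n}$-torsor over $C_\eta\smallsetminus\Delta_\eta$. Let $\wt C$ be the normalization of $C\smallsetminus\Delta$ in this torsor. By Abhyankar's lemma, the torsor is trivialized formally at a smooth point of $C_0$ by a root of $t$, and at a node $u_1u_2=t^k$ by roots of $t$ and $u_1$. So after extending $R$, the map $\wt C\to C\smallsetminus\Delta$ is \'etale away from the nodes, and over a node it has the form
\[
u_1=\tilde u_1^{\,e},\qquad u_2=\tilde u_2^{\,e},\qquad \tilde u_1\tilde u_2=t^{k/e}.
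\]
Gluing $[\wt C/S_{2n}]$ to the smooth locus of $C\to\Spec R$ gives $\sC$.

Let $\lambda$ be the cross-ratio of four of the points. On $\wt C_\eta$ it omits the values $0,1,\infty$. Suppose that $\lambda\colon\wt C\dashrightarrow\bP^1$ is not defined at a point $p$. Since $\wt C$ is normal, the closure of the graph of $\lambda$ contains $\{p\}\times\bP^1$. Its fibers over $0,1,\infty$ have pure codimension one, so they give three distinct curves through $p$, all contained in $\wt C_0$. But $\wt C_0$ is nodal. Thus $\lambda$ is a morphism.

By (Q3) we obtain an $S_{2n}$-equivariant morphism $\wt C\to\overline M_{0,2n}$. Compose it with the reduction morphism to the space of stable conics, and pull back the universal family. The result descends to $[\wt C/S_{2n}]$. It agrees with $(X_\eta,D_\eta)$ over $C_\eta\smallsetminus\Delta_\eta$, so the two families glue.
\end{proof}

We now extract a square root of $t$, so that the discriminant of this conic bundle has even order along every component of $C_0$.

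\subsection{Extension across the discriminant}
Fix a point $p\in\Delta_0$, and let $G$ be the component of $C_0$ through it. The ring $A=\cO_{C,p}$ is regular of dimension two. Put $\cO=A_{(t)}=\cO_{C,G}$, and let $v$ be the valuation of the DVR $\bar A=A/t$. A bar denotes reduction modulo $t$.

\begin{prop}\label{prop:fill}
The conic bundle and its Cartier divisor extend over $\Spec A$, and the restriction of the extension to $\Spec\bar A$ is one of the following:
\begin{enumerate}
\item[(a)] $\bP^1_{\bar A}$, with divisor $\{\bar f=0\}$, where $b(\bar f)<1$;
\item[(b)] a cone $\{q_0(x,y)=0\}\subseteq\bP^2_{\bar A}$, with divisor cut out by a form of degree $n$ in $x,y,z$ whose coefficient $h$ of $z^n$ satisfies
\begin{equation}\label{eq:key}
\tfrac1n\,v(h)+\tfrac12\,v(\disc q_0)\ <\ 1.
\end{equation}
\end{enumerate}
In case \textup{(b)}, the double cover $\Sigma=\{q_0=0\}\subseteq\bP^1_{\bar A}$ of $\Spec\bar A$ is regular, and $h$ has order less than $n$ at its closed points.
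\end{prop}

\begin{proof}
\textbf{Step 1}. We extend the smooth model.

Let $U$ be the punctured spectrum of $A$. If the fiber over the point $(t)\in U$ is singular, apply Construction \ref{con:smooth} there. In either case we get a smooth conic bundle over the Dedekind scheme $U$. It has a section, so it is the projectivization of a vector bundle. Reflexive $A$-modules are free, so it is $\bP^1_U$.

Let $f$ be an equation for the closure of $D_\eta$ in $\bP^1_A$. Then $\bar f$ is semistable over the fraction field of $\bar A$, by stability or by \eqref{eq:transform}. By Proposition \ref{prop:base}(3), $t$ does not divide $I(f)$, so $I(f)$ is a local equation of $ndM$. Proposition \ref{prop:base}(1) now gives
\begin{equation}\label{eq:bound}
b(\bar f)\ \le\ \mult_pM_0\ <\ 1.
\end{equation}
If the fiber over $(t)$ was smooth, we have obtained (a). Assume from now on that it was singular.

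\textbf{Step 2}. We rewrite the bound \eqref{eq:bound}.

Let $W$ be the $A$-module of binary quadratic forms. It embeds $\bP^1_A$ as a conic $\{q=0\}$. By Construction \ref{con:smooth}, there are $k\ge1$ and a primitive $w\in W\otimes\cO$ such that the linear forms on the original conic over $\cO$ are spanned by $W$ and $w/t^k$. Multiply $w$ by a unit of $\cO$ so that $\bar w$ is a primitive form over $\bar A$. By \eqref{eq:transform} and Gauss's lemma, $\bar f=h\bar w^n$ with $h\in\bar A$.

Every invariant of $h\bar w^n$ is a constant multiple of $h^d(\disc\bar w)^{nd/2}$. So \eqref{eq:bound} reads
\[
\tfrac1nv(h)+\tfrac12v(\disc\bar w)<1.
\]
Hence either $v(\disc\bar w)=0$ and $v(h)<n$, or $v(\disc\bar w)=1$ and $2v(h)<n$. In both cases $\Sigma=\{\bar w=0\}$ is regular, and $h$ has order less than $n$ at its closed points.

Choose a basis $x,y,z$ of $W$ with $\bar z=\bar w$, and put $q_0=\bar q(x,y,0)$. A smooth conic contains no line, so $q_0$ is primitive. The scheme $\Sigma$ is the subscheme $\{q_0=0\}$ of the line $\{z=0\}$. Therefore \eqref{eq:key} holds, and
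\begin{equation}\label{eq:sections}
H^0(\Sigma,\cO_\Sigma(1))=\bar Ax\oplus\bar Ay.
\end{equation}

\textbf{Step 3}. We show that $w$ can be taken regular at $p$, modulo $t^k$.

After multiplying $w$ by a unit congruent to $1$ modulo $t$, we have
\begin{equation}\label{eq:approx}
w=z+t^j(\alpha x+\beta y),\qquad\alpha,\beta\in\cO,
\end{equation}
with $j=1$. By \eqref{eq:transform}, we can write $f=g(t^kx,t^ky,w)$ for a ternary form $g$ of degree $n$ over $\cO$, with $\bar g(0,0,1)=h$.

Suppose that \eqref{eq:approx} holds for some $j\le k$. Put $z'=z/t^j$, and consider the graded ring
\[
\Lambda_j\ =\ A[x,y,z']\big/\big(q(x,y,t^jz')\big).
\]
The equation reduces to $q_0$ modulo $t$. So $\Proj\Lambda_j$ is a conic bundle over $A$, and the graded pieces of $\Lambda_j$ are free $A$-modules. The element
\[
f/t^{nj}\ =\ g\big(t^{k-j}x,\ t^{k-j}y,\ z'+\alpha x+\beta y\big)
\]
lies in $\Lambda_j[1/t]$, as the left side shows, and in $\Lambda_j\otimes\cO$, as the right side shows. Since $A=A[1/t]\cap\cO$, it lies in $\Lambda_j$.

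If $j<k$, its restriction to $\Sigma=\{t=z'=0\}$ is $h(\bar\alpha x+\bar\beta y)^n$, which is therefore regular. As $h$ vanishes to order less than $n$, the section $\bar\alpha x+\bar\beta y$ has no pole on $\Sigma$. By \eqref{eq:sections}, $\bar\alpha$ and $\bar\beta$ lie in $\bar A$. Lift them to $\alpha_0,\beta_0\in A$ and replace $z$ by $z+t^j(\alpha_0x+\beta_0y)$. Then \eqref{eq:approx} holds with $j+1$.

When $j=k$, the forms $x,y,z'$ and $x,y,w/t^k$ span the same $\cO$-module. So $\Proj\Lambda_k$, with the divisor $\{f/t^{nk}=0\}$, extends the original family over $U$. It has the form (b).
\end{proof}

Each of these finitely many extensions spreads out to a neighborhood of $p$, and glues to the family of Proposition \ref{prop:away}. We obtain a conic bundle $\pi\colon\sX\to\sC$ with an effective, relatively ample Cartier divisor $\sD$. The stack $\sX$ is Cohen--Macaulay and regular in codimension one, hence normal. Its coarse space $(X,D)$ is projective over $R$, and $\sX\to X$ is an isomorphism in codimension one. Put $F=\pi^*\Delta$.

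\subsection{Stability of the limit}

\begin{lemma}\label{lem:cbf}
We have $K_X+\frac1nD\sim_\bQ\pi^*(K_C+M)$.
\end{lemma}

\begin{proof}
The rational section $\sigma$ of $\omega_{\sX/\sC}^{\otimes nd}$ has divisor $nd\,\pi^*M-dD$ on $X_\eta$. We must show that it has order zero along each component of $X_0$. By flatness such a component dominates some $G\subseteq C_0$, so we may work over $\cO_{C,G}$. If the conic is smooth there, then $I(f)$ is a unit by Proposition \ref{prop:base}(3), and we are done. Otherwise the same holds on the smooth model. Then $\sigma$ is a unit times $(\theta_Y^n/f)^d$, which equals $(\theta_X^n/g)^d$ by \eqref{eq:crepant}.
\end{proof}

The next lemma is what makes the range \eqref{eq:range} independent of the degeneration.

\begin{lemma}\label{lem:nef}
The divisor $N=D+n^2\pi^*M$ is nef on $X_0$. Moreover, at a point of $\Delta_0$, distinct roots of $\bar f$ in case \textup{(a)} have order of contact at most $\kappa$. In case \textup{(b)} the same holds for the roots of the pull-back of $D_0$ to the $\bP^1$-bundle over $\Sigma$ formed by the lines of the cone.
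\end{lemma}

\begin{proof}
Let $G$ be a component of $C_0$, and let $B$ be the smooth projective model of a component of $\wt C_0$ over $G$. It maps to $\sC$, with degree at most $(2n)!$ over $G$. The marked points of the generic fiber of $\sX\times_\sC B$ are rational, and hence so are its two lines if it is singular.

Let $P$ be an irreducible component of $\sX\times_\sC B$. Let $T\ge0$ be the divisor cut on $P$ by the other component, or $T=0$ if there is none. By adjunction and Lemma \ref{lem:cbf},
\begin{equation}\label{eq:adj}
K_{P/B}+T+\tfrac1nD|_P\ \equiv\ \pi^*M|_P.
\end{equation}
Let $Z$ be a horizontal component of $D|_P$. It is a section, it has multiplicity $a\le n-1$, and it is not contained in $T$. The map $P\to B$ is smooth along $Z$. Indeed, either $P$ is a $\bP^1$-bundle swept out by one of two lines, or every singular fiber of $P$ is a stable conic. Put $\gamma=(D|_P-aZ)\cdot Z\ge0$. Then
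\[
K_{P/B}\cdot Z=-(Z^2)=\tfrac1a(\gamma-D\cdot Z).
\]
Intersecting \eqref{eq:adj} with $Z$, and using $T\cdot Z\ge0$ and $\pi^*M\cdot Z\ge0$, we find
\begin{equation}\label{eq:gamma}
0\ \le\ \gamma\ \le\ \tfrac{n-a}{n}\,D\cdot Z+a\,\pi^*M\cdot Z\ \le\ \tfrac{n-a}n\,N\cdot Z.
\end{equation}
So $N$ is nonnegative on the horizontal components of $D_0$. On every other curve of $X_0$, both $D$ and $\pi^*M$ are nonnegative. Thus $N$ is nef, and \eqref{eq:gamma} gives
\[
\gamma\ \le\ N\cdot Z\ \le\ (2n)!\;N\cdot D_0\ =\ (2n)!\;N\cdot D_\eta\ =\ \kappa.
\]
Finally, two distinct roots as in the statement pull back to two such sections $Z\neq Z'$ of some $P$. Their order of contact is at most $Z\cdot Z'\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
Put $\Theta=(\frac1n+\epsilon_1)D+\epsilon_2F$, and use the same letter for its pull-back to $\sX$. Note that \eqref{eq:range} implies $\epsilon_1\le n^{-2}$. We first show that $(\sX_0,\Theta_0)$ is slc.

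Away from $\Delta_0$ we have a family of stable conics, and $\frac1n+\epsilon_1\le\frac1{n-1}$. By (Q1), its total space over a smooth branch of $\sC_0$ is slc, even after adding a fiber with coefficient one. Over a node, $\sX_0$ is the union of two such surfaces along their common fiber, so it is slc there too.

Now let $p\in\Delta_0$. In case (a) of Proposition \ref{prop:fill} the surface is smooth, and we put $\varphi=\bar f$. In case (b) it is formally $x^2=y^2$ or $x^2=sy^2$, where $s$ is a uniformizer of $\bar A$, so it has only normal crossing and pinch points. Its normalization is the $\bP^1$-bundle over $\Sigma$ formed by the lines, and the conductor is the section $T=\{x_1=0\}$ lying over the vertex. Near a closed point of $\Sigma$ we have $T+\frac1nD_0=\frac1n\dv\varphi$, where
\[
\varphi=x_1^n\,(hx_0^n+\text{terms divisible by }x_1).
\]
The diagonal torus degenerates $\varphi$ to $hx_0^nx_1^n$, so $b(\varphi)=\frac1n\ord h<1$, the order being taken on $\Sigma$.

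In both cases $b(\varphi)\le1-\frac1{nd}$, and $\epsilon_2F$ contributes the fiber with a coefficient $c\le2m\epsilon_2$. Distinct roots of $\varphi$ have contact at most $\rho=\kappa+n$. This follows from Lemma \ref{lem:nef}, and from the fact that $D_0$ meets $T$ with multiplicity $\ord h<n$. By \eqref{eq:range},
\[
c+\epsilon_1n\big(b(\varphi)+\rho\big)\ \le\ (2m+1)\epsilon_2\ \le\ \tfrac1{nd}\ \le\ 1-b(\varphi).
\]
So Lemma \ref{lem:lct}(2) applies, and $(\sX_0,\Theta_0)$ is slc. By (Q1), applied on \'etale charts, $(\sX,\Theta+\sX_0)$ is lc. Hence so is its coarse space $(X,\Theta+X_0)$, by \cite[Proposition 5.20]{KM98}.

It remains to prove ampleness. By Lemma \ref{lem:cbf},
\[
K_X+\Theta\ \sim_\bQ\ \pi^*\big(K_C+M+\epsilon_2\Delta-\epsilon_1n^2M\big)+\epsilon_1N.
\]
We have $\epsilon_1n^2\deg M_\eta=\frac14\epsilon_1(D_\eta^2)<\epsilon_2$. So the divisor in parentheses is ample on $C_0$, by Proposition \ref{prop:base}(2). Since $N$ is nef on $X_0$ and $\pi$-ample, the sum is ample on $X_0$, and therefore over $R$.
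\end{proof}

\section{The boundary of the KSBA moduli space}\label{sec:boundary}

In this section we prove Theorem \ref{thm:main}. Every point of $\MK$ is the special fiber of a KSBA-stable family over $R$ whose generic fiber is a member of the given family. By the uniqueness in (Q1), after extending $R$ this is the family of Theorem \ref{thm:conic}. So the ruling extends to a morphism $X_0\to C_0$ onto a nodal curve. Its fibers are finite images of conics, hence connected and of pure dimension one. It remains to describe the components and, for $n=2$, the fibers.

\subsection{The three types of components}
Let $G$ be the normalization of a component of $C_0$, and $\cG$ the normalization of the corresponding component of $\sC_0$. The conic bundle $\cS=\sX\times_\sC\cG$ is reduced, because it is flat over $\cG$ with reduced generic fiber. \'Etale locally on $C_0$, each branch of $\cG$ is a closed substack of $\sC$, and in characteristic zero passing to coarse spaces preserves closed embeddings. So the coarse space of $\cS$ is $S=(X_0\times_{C_0}G)_{\rm red}$. The next three propositions cover all cases.

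\begin{prop}\label{prop:S1}
If $\cS\to\cG$ is smooth, then $\cS\cong\bP_\cG(\cV)$ for a vector bundle $\cV$ of rank two.
\end{prop}

\begin{prop}\label{prop:S2}
Suppose that the generic fiber of $\cS\to\cG$ is smooth and that some fiber is singular. Then the singular fibers lie over nodes of $C_0$. After replacing $\cG$ by its square root stack at these points, $\cS$ is obtained from some $\bP_\cG(\cV)$ by a weighted blow-up with centers in the fibers over them, followed by the contraction of the proper transforms of those fibers.
\end{prop}

\begin{proof}[Proof of Propositions \ref{prop:S1} and \ref{prop:S2}]
A smooth conic bundle over $\cG$ has a rational section, by Tsen's theorem. Its closure $Z$ is representable, finite and birational over $\cG$, so it is a section. The bundle is then the projectivization of $\pi_*\cO(Z)$. This proves Proposition \ref{prop:S1}.

The discriminant of the conic bundle $\sX\to\sC$ is a Cartier divisor which misses $C_\eta$, so its support is a union of components of $\sC_0$. In the situation of Proposition \ref{prop:S2}, it can therefore meet $\cG$ only over nodes. The fibers there are stable conics, so the singular ones have rank two. Passing to the square root stack makes the order of the discriminant even, and changes neither $G$ nor $S$. Now apply Construction \ref{con:smooth} at these points. It is independent of coordinates, so it descends from \'etale charts. It produces a smooth conic bundle, which is some $\bP_\cG(\cV)$ by the first paragraph, together with the required blow-up and contraction.
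\end{proof}

\begin{prop}\label{prop:S3}
Suppose that the generic fiber of $\cS\to\cG$ is singular. Then there are a smooth double cover $\Sigma\to\cG$ and a bundle $\bP_\Sigma(\cV)$ with a section, such that $\cS$ is the push-out of
\[
\cG\ \longleftarrow\ \Sigma\ \longrightarrow\ \bP_\Sigma(\cV).
\]
\end{prop}

\begin{proof}
Locally on $\cG$, the surface $\cS$ is a cone $\{q_0(x,y)=0\}\subseteq\bP^2$ over a smooth double cover $\Sigma=\{q_0=0\}\subseteq\bP^1$. Away from $\Delta_0$ this holds because the rank is constantly two, and at $\Delta_0$ it is Proposition \ref{prop:fill}(b). The vertices form a section of $\cS\to\cG$, namely the closure of the node of the generic fiber. So $\Sigma$ is defined globally, by projection from this section.

The lines of the cone form a bundle $\bP_\Sigma(\cV)$. It maps to $\cS$, isomorphically away from the vertices, and the preimage of the vertices is a section. On the chart $z=1$ this map corresponds to the inclusion
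\[
\cO_\cG[x,y]/(q_0)\ =\ \cO_\cG\oplus\bigoplus_{i\ge1}\tau_*\cO_\Sigma(i)\ \subseteq\ \bigoplus_{i\ge0}\tau_*\cO_\Sigma(i),
\]
where $\tau\colon\Sigma\to\cG$ is the cover. The subring consists of the functions whose restriction to the section descends to $\cG$. This is the ring of the push-out.
\end{proof}

\begin{remark}\label{rem:swap}
In Proposition \ref{prop:S2}, suppose that the stabilizers preserve the two lines of each singular fiber. Contracting one line of each then exhibits $\cS$ itself as a weighted blow-up of a projective bundle. If instead a stabilizer exchanges the lines, the corresponding reduced fiber $E$ of $S$ is irreducible and $(S,E)$ is not plt. This cannot happen on the coarse space of a weighted blow-up of $\bP_\cG(\cV)$, where an irreducible fiber is the quotient of a smooth one.

The second case does occur. Take $n=2$, and let $D_\eta\subseteq\bF_3$ be the closure of
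\[
(ax^2-1)^2+s=0,\qquad a=(s^3-t^3)(s^3-1),
\]
with fiber coordinate $s^3x$ near $s=\infty$. The two basic invariants are proportional to $a^2(3s+4)$ and $a^3(9s+8)$. So $\deg M=\frac72$, and $b$ equals $\frac12$ at the zeros of $a$, $\frac14$ at infinity, and $0$ elsewhere. The curve $C_0$ has two components, with coordinates $s$ and $s/t$. On the first, near the node $s=0$, the four roots form two pairs close to $\pm(-s)^{-3/2}$, and the monodromy exchanges the pairs.
\end{remark}

\subsection{The fibers for four points}
Let $n=2$. The invariants of binary quartics are generated by $g_2$ and $g_3$, of degrees $2$ and $3$, so
\[
b(f)=\min\big\{\tfrac14v(g_2),\ \tfrac16v(g_3)\big\}.
\]
For a smooth point $p\in C_0$, write the log canonical threshold of the fiber over $p$ with respect to $(X_0,\frac12D_0)$ as $1-b$. Thus $b$ is the coefficient of $p$ in the boundary part of the fibration.

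\begin{prop}\label{prop:fibers}
Let $p\in C_0$.
\begin{enumerate}
\item If $p\notin\Delta_0$, the fiber of $(\sX,\sD)$ is $\bP^1$ with four distinct points, or two lines with two distinct smooth points on each. The reduced fiber of $X_0$ is its quotient by a cyclic group, which is trivial unless $p$ is a node.
\item If $p\in\Delta_0$ lies on a component as in Proposition \ref{prop:S1} or \ref{prop:S2}, the fiber is $\bP^1$, and one of the following holds:
\begin{enumerate}
\item[(i)] $D_0$ meets the fiber with multiplicities at most $2$, and $b=0$;
\item[(ii)] $D_0$ meets it with multiplicity $3$ or $4$ at one point, as in Table \ref{table};
\item[(iii)] $D_0$ contains the fiber once, and $b=\frac12+b'$, where the residual divisor is as in \textup{(i)} or \textup{(ii)} with coefficient $b'\in\{0,\frac16,\frac14,\frac13\}$.
\end{enumerate}
\item If $p\in\Delta_0$ lies on a component as in Proposition \ref{prop:S3}, one of the following holds:
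\begin{enumerate}
\item[(i)] the fiber is two lines, $D_0$ misses their intersection, and $b=0$;
\item[(ii)] the fiber is two lines, $D_0$ passes through their intersection and is transverse there to the double curve on each sheet, and $b=\frac12$;
\item[(iii)] the fiber is a double line through a pinch point of $X_0$, $D_0$ misses this point, and $b=\frac12$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Index} & \textbf{Valuations} & \textbf{Type} & \textbf{Typical equation} & \textbf{lct} & $b$\\ \hline\hline
3 & $(\ge1,\ 1)$ & smooth & $x^3+s$ & $5/6$ & $1/6$\\ \hline
3 & $(1,\ \ge2)$ & $A_1$ & $x(x^2+s)$ & $3/4$ & $1/4$\\ \hline
3 & $(\ge2,\ 2)$ & $A_2$ & $x^3+s^2$ & $2/3$ & $1/3$\\ \hline
3 & $(2,\ \ge3)$, $(\ge3,\ 3)$ & $D_k$, $k\ge4$ & $(x+s)(x^2+s^{k-2})$ & $1/2$ & $1/2$\\ \hline
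3 & $(\ge3,\ 4)$ & $E_6$ & $x^3+s^4$ & $1/3$ & $2/3$\\ \hline
3 & $(3,\ \ge5)$ & $E_7$ & $x(x^2+s^3)$ & $1/4$ & $3/4$\\ \hline
3 & $(\ge4,\ 5)$ & $E_8$ & $x^3+s^5$ & $1/6$ & $5/6$\\ \hline\hline
4 & $(\ge1,\ \ge1,\ 1)$ & smooth & $x^4+s$ & $3/4$ & $1/4$\\ \hline
4 & $(\ge1,\ 1,\ \ge2)$ & $A_1$ & $x(x^3+s)$ & $2/3$ & $1/3$\\ \hline
4 & $(\ge1,\ \ge2,\ 2)$ & $A_k$, $k\ge3$ & $(x^2+s)^2+x^{k+1}$ & $1/2$ & $1/2$\\ \hline
4 & $(1,\ \ge2,\ \ge3)$ & $D_k$, $k\ge4$ & $(x^2+s)(x^2+s^{k-2})$ & $1/2$ & $1/2$\\ \hline
4 & $(\ge2,\ 2,\ \ge3)$ & $D_5$ & $x(x^3+s^2)$ & $1/3$ & $2/3$\\ \hline
4 & $(\ge2,\ \ge3,\ 3)$ & $E_6$ & $x^4+s^3$ & $1/4$ & $3/4$\\ \hline
\end{tabular}
\medskip
\caption{Germs of $D_0$ along the fiber $s=0$. The index is the intersection multiplicity with the fiber. The valuations are those of $(\alpha,\beta)$ or $(\alpha,\beta,\gamma)$ in the proof.}
\label{table}
\end{table}

\begin{proof}
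Part (1) is Proposition \ref{prop:away}. In (3), inequality \eqref{eq:key} leaves for $(v(h),v(\disc q_0))$ only the values $(0,0)$, $(1,0)$ and $(0,1)$. These are the three cases listed. By Lemma \ref{lem:lct}(1) on the normalization, $b=\frac12v(h)+\frac12v(\disc q_0)$.

In (2), $D_0$ is given by a quartic $f$ over $\bC[[s]]$ with four distinct roots. We have $b=b(f)<1$, by Lemma \ref{lem:lct}(1) and Proposition \ref{prop:fill}(a). The identity $b(sf')=\frac12+b(f')$ reduces us to the case where $s$ does not divide $f$, and it gives (iii). A semistable reduction gives (i).

Suppose that the reduction has a triple root. Lift the simple root and move it to infinity. Up to a unit we get $f=x^3+\alpha x+\beta$ with $\alpha,\beta\in(s)$, and $g_2,g_3$ are nonzero constant multiples of $\alpha,\beta$. So $b<1$ fails exactly when $v(\alpha)\ge4$ and $v(\beta)\ge6$. The other valuations form the first block of the table.

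Suppose that it has a quadruple root. Up to a unit we get $f=x^4+\alpha x^2+\beta x+\gamma$ with $\alpha,\beta,\gamma\in(s)$, and up to constants
\[
g_2=\alpha^2+12\gamma,\qquad g_3=2\alpha^3-72\alpha\gamma+27\beta^2.
\]
If the valuations of $\alpha,\beta,\gamma$ are at least $2,3,4$, then $b\ge1$. The other valuations form the second block. In its two middle rows, write $\alpha=\alpha_1s+\cdots$ and $\gamma=\gamma_2s^2+\cdots$. The numbers $\alpha_1^2+12\gamma_2$ and $\alpha_1(\alpha_1^2-36\gamma_2)$ vanish together only if $\alpha_1=\gamma_2=0$, so $b=\frac12$. In the remaining rows a single term of $g_2$ or $g_3$ determines $b$. In both blocks, the type of the singularity is read off from the tangent cone and the Newton polygon.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{MFK94}

\bibitem[AV00]{AV00}
D.~Abramovich and A.~Vistoli, \emph{Complete moduli for fibered surfaces}, in: Recent progress in intersection theory (Bologna, 1997), Birkh\"auser, 2000, 1--31.

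\bibitem[Bir22]{Bir22}
C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

\bibitem[dJO97]{dJO97}
A.~J.~de Jong and F.~Oort, \emph{On extending families of curves}, J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem[GHP88]{GHP88}
L.~Gerritzen, F.~Herrlich and M.~van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988), 131--163.

\bibitem[Has03]{Has03}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[ISZ25]{ISZ25}
G.~Inchiostro, R.~Svaldi and J.~Zhao, \emph{Moduli of surfaces fibered in log Calabi-Yau pairs}, arXiv:2509.14145.

\bibitem[IZ25]{IZ25}
G.~Inchiostro and J.~Zhao, \emph{Moduli of surfaces fibered in (log) Calabi-Yau pairs II: elliptic surfaces}, arXiv:2512.24017.

\bibitem[IZ26]{IZ26}
G.~Inchiostro and J.~Zhao, \emph{Projective moduli of log Calabi--Yau fibrations over curves}, arXiv:2607.23878.

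\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension $2$}, Contemp. Math. \textbf{207} (1997), 79--88.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

\bibitem[Kol23]{Kol23}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Tat75]{Tat75}
J.~Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, in: Modular functions of one variable IV, Lecture Notes in Math. \textbf{476}, Springer, 1975, 33--52.

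\end{thebibliography}

\end{document}
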